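\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LS}{\Lambda_S}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PD}{PD}

\begin{document}
\title{A Trotter theorem for arbitrary links}
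\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Conway computes the Blanchfield pairing of a colored link from a C-complex matrix. We refine the pairing to an invariant of the entire Alexander module, compute the refinement from the same matrix, and prove the converse: together with one value of the signature, it determines the matrix up to stable congruence. We characterize the values of the invariant and decide to what extent the Blanchfield pairing determines the multivariable signature. Finally, we show that an unlocalized version of the invariant classifies $\mu$-colored links up to having C-complexes with the same generalized Seifert forms if and only if $\mu\le 3$.
\end{abstract}
\maketitle

\section{Introduction}

For a knot, the Blanchfield pairing and the Seifert matrix carry the same information. The matrix computes the pairing, the pairing determines the matrix up to S-equivalence by a theorem of Trotter~\cite{T1}, and the pairings that occur have been characterized~\cite{Lev,T2}. Furthermore, S-equivalent knots bound surfaces with the same Seifert matrix~\cite{NS}.

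For links, the first of these results was established by Conway, Friedl and Toffoli~\cite{CFT} when the Alexander module is torsion, and by Conway~\cite{Con} in general. Recent work of Cimasoni, Conway and Simian~\cite{CCS,Sim} studies the Witt class of the pairing, with unlocalized computations for at most two components. We know of no analogue of Trotter's theorem for colored links. Even the weaker question of whether the pairing determines the multivariable signature, raised in~\cite{Con}, appears to be open. The purpose of this paper is to turn Conway's theorem into a classification.

\medskip
Let $L=L_1\cup\dots\cup L_\mu$ be a $\mu$-colored link in $S^3$ with exterior $X_L$. Set $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, let $\LS$ be obtained from $\Lambda$ by inverting the $1-t_i$, and let $Q$ be the field of fractions. The Blanchfield pairing $\Bl(L)$ is a $Q/\LS$-valued pairing on the torsion submodule $TA_L$ of the Alexander module $A_L=H_1(X_L;\LS)$. A connected C-complex for $L$ provides generalized Seifert matrices $A^\varepsilon$, for $\varepsilon\in\{\pm1\}^\mu$, and a hermitian \emph{C-complex matrix}
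\[H=\sum_\varepsilon\prod_{i=1}^\mu(1-t_i^{\varepsilon_i})A^\varepsilon.\]
The signature of $H(\omega)$, for $\omega$ in $\mathbb{T}_*^\mu=(S^1\sm\{1\})^\mu$, is the multivariable signature $\sigma_L(\omega)$ of~\cite{CF}. Conway's theorem~\cite[Theorem 1.1]{Con} states that $\Bl(L)\cong-\lambda_H$, where $\lambda_H$ is defined on the torsion of $\LS^n/\ol H\LS^n$ by
\[\lambda_H([v],[w])=\frac{1}{r\ol s}\,v_0^TH\ol{w_0}\qquad\text{if } rv=\ol Hv_0,\ sw=\ol Hw_0,\ rs\neq0.\]

Call two hermitian matrices \emph{stably congruent} if they become congruent over $\LS$ after adding copies of $\mat{0&1\\1&0}$. The stable congruence class of $H$ is an invariant of $L$. It cannot be recovered from $A_L$, $\Bl(L)$ and $\sigma_L$, even for $\mu=1$ (Remark~\ref{rem:example}). We therefore record Poincar\'e duality on the entire Alexander module, by means of a canonical element
\[\beta_L\in\Tor_1^{\LS}(A_L,\ol{A_L}).\]
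The pair $\B(L)=(A_L,\beta_L)$ is the \emph{Blanchfield tensor} of $L$, and it determines $\Bl(L)$. Abstract pairs of this kind are called \emph{linking tensors}. In Section~\ref{sec:prelim} we say when they are hermitian and nonsingular, and we associate a linking tensor $\partial H$ to each hermitian matrix $H$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ and $L'$ be arbitrary $\mu$-colored links with C-complex matrices $H$ and $H'$, and fix $\omega\in\mathbb{T}_*^\mu$.
\begin{enumerate}
\item The Blanchfield tensor $\B(L)$ is isomorphic to $\partial\ol H$.
\item The matrices $H$ and $H'$ are stably congruent if and only if $\B(L)\cong\B(L')$ and $\sigma_L(\omega)=\sigma_{L'}(\omega)$.
\item A linking tensor over $\LS$ is the Blanchfield tensor of a $\mu$-colored link if and only if it is hermitian and nonsingular. The signature of this link at $\omega$ can be any integer.
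\end{enumerate}
\end{theorem}

The first assertion contains Conway's theorem. In the third, we do not prescribe the number of components of the link. When the Alexander module is torsion, the tensor and the pairing are equivalent, and we obtain direct generalizations of the theorems for knots.

\begin{corollary}\label{cor:torsion}
If $A_L$ and $A_{L'}$ are torsion, then $H$ and $H'$ are stably congruent if and only if $\Bl(L)\cong\Bl(L')$ and $\sigma_L(\omega)=\sigma_{L'}(\omega)$. The Blanchfield pairings of such links are exactly the nonsingular hermitian pairings on torsion $\LS$-modules with a square presentation matrix.
\end{corollary}

We also obtain an answer to Conway's question.

\begin{corollary}\label{cor:signature}
Let $L$ and $L'$ be $\mu$-colored links.
\begin{enumerate}
\item If $\B(L)\cong\B(L')$, then $\sigma_L-\sigma_{L'}$ is constant on $\mathbb{T}^\mu_*$. Every constant occurs.
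\item If $\Bl(L)\cong\Bl(L')$, then $\sigma_L-\sigma_{L'}$ is constant outside a real algebraic subset of codimension at least two. This subset is empty if $\mu=1$ or if $A_L$ and $A_{L'}$ are torsion.
\item For each $\mu\ge2$, an exceptional subset of codimension two does occur, even with $A_L\cong A_{L'}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} allows base changes over $\LS$, and one would like to recover the integral matrices $A^\varepsilon$ themselves. Call $L$ and $L'$ \emph{Seifert equivalent} if they have C-complexes $F$ and $F'$ whose regular neighborhoods are related by an orientation-preserving homeomorphism that takes each oriented surface $F_i$ to $F_i'$ and preserves all the generalized Seifert forms. This relation preserves linking numbers, so it calls for an unlocalized invariant which sees the boundary of $X_L$.

Let $K_L$ be the kernel of $\pi_1(X_L)\to\Z^\mu$. The group $G_L=\pi_1(X_L)/[K_L,K_L]$ is an extension of $\Z^\mu$ by $K_L^{\rm ab}=H_1(X_L;\Lambda)$. The \emph{integral Blanchfield class} of $L$ consists of $G_L$, the peripheral map $\partial X_L\to BG_L$ and the fundamental class
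\[[X_L]\in H_3(BG_L,\partial X_L)\big/\im\big({\textstyle\bigwedge^3}K_L^{\rm ab}\big).\]
Isomorphisms of such data are spelled out in Definition~\ref{def:class}. The integral class determines $\B(L)$ (Proposition~\ref{prop:refines}). Finally, a \emph{null move} replaces a homology handlebody in $X_L$ that lifts to the $\Z^\mu$-cover by a homologically identical one; see Subsection~\ref{sub:null}.

\begin{theorem}\label{thm:integral}
\leavevmode
\begin{enumerate}
\item Two colored links are Seifert equivalent if and only if they are related by null moves. In this case, their integral Blanchfield classes are isomorphic.
\item If $\mu\le3$, then any two $\mu$-colored links with isomorphic integral Blanchfield classes are Seifert equivalent.
\item For each $\mu\ge4$, there is a $\mu$-component $\mu$-colored link which has the integral Blanchfield class of the unlink but is not Seifert equivalent to it.
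\end{enumerate}
\end{theorem}

There is no hypothesis on the Alexander module or on the number of components in (1) and (2). The examples in (3) come from the surgery obstruction group of $\Z^4$. We do not give a complete algebraic invariant of Seifert equivalence for $\mu\geq4$.

\medskip
Several of our methods are borrowed. The definition of $\beta_L$ is modeled on Turaev's treatment of fundamental classes of Poincar\'e $3$-complexes~\cite{Tu}. The algebra behind Theorem~\ref{thm:main} belongs to Ranicki's theory of boundaries of forms~\cite{R3}, which was applied to knots in~\cite{BF}. For $\mu=1$, the relation between Seifert matrices and null moves goes back to~\cite{NS,GR,Gee}. The proof of Theorem~\ref{thm:integral}(2) adapts surgery techniques from~\cite{Mat,CGO,GL}, and third exterior powers play a similar role in~\cite{Mos}. Homeomorphic C-complexes, without reference to Seifert forms, are studied in~\cite{DR}.

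Section~\ref{sec:prelim} defines the Blanchfield tensor. Sections~\ref{sec:main} and~\ref{sec:integral} prove the two theorems, and Section~\ref{sec:app} derives the corollaries. The appendix contains the necessary computations of Witt groups.

\subsection*{Notation and conventions}
The involution $t_i\mapsto t_i^{-1}$ is written $p\mapsto\ol p$, the module conjugate to $A$ is $\ol A$, and $M^*=\ol M^T$. Vectors are columns. We set $z_i=(1-t_i)^{-1}$, so that $z_i+\ol{z_i}=1$. A \emph{sign matrix} is a diagonal matrix with diagonal entries $\pm1$. Manifolds are compact and oriented.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{sub:C} collects the results on C-complexes that we quote. Subsection~\ref{sub:tensor} introduces linking tensors, and Subsection~\ref{sub:Bl} defines $\B(L)$. Our conventions for twisted homology are those of~\cite{Con}.

\subsection{C-complexes}\label{sub:C}
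A C-complex for $L$ is a union $F$ of Seifert surfaces $F_i$ for the $L_i$, without closed components, which meet only in disjoint clasps. Its generalized Seifert forms are $(x,y)\mapsto\lk(x^\varepsilon,y)$ on $H_1(F)$, where $x^\varepsilon$ is $x$ pushed off each $F_i$ in the direction $\varepsilon_i$. We always assume that $F$ is connected. This loses nothing, since connecting a C-complex adds a zero block to $H$ and leaves $\lambda_H$ unchanged.

One calls $F$ \emph{totally connected} if the $F_i$ are connected and meet pairwise. A connected C-complex can be made totally connected by adding tubes and pairs of clasps. These operations preserve the stable congruence class of $H$; see~\cite[p.~1230]{CF} and the end of~\cite[Section 3]{Con}.

If $F$ is totally connected, then the exterior $W$ of its push-in into $D^4$ has the following properties~\cite[Theorem 1.3, Corollary 3.2, Proposition 4.1 and Section 5]{CFT}. The modules $H_0(W;\LS)$ and $H_1(W;\LS)$ vanish, and $H_2(W;\LS)$ is free with intersection form $x^TH\ol y$. The boundary $\partial W$ is the union of $X_L$ and a plumbed manifold. The latter is $\LS$-acyclic, being glued along tori from products of surfaces with meridians.

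\subsection{Linking tensors}\label{sub:tensor}
Let $R$ be a Noetherian domain with involution that contains an element $z$ with $z+\ol z=1$. In this subsection, $Q$ is its field of fractions. A \emph{linking tensor} is a pair $(A,\beta)$, where $A$ is a finitely generated $R$-module and $\beta\in\Tor_1(A,\ol A)$. An isomorphism of linking tensors is an isomorphism of modules that preserves $\beta$.

If $A=R^n/PR^m$, then for each module $N$ we have
\begin{equation}\label{eq:tor}
\Tor_1(A,N)=\ker(P\colon N^m\to N^n)\big/\im(\ker P\otimes N).
\end{equation}
The homomorphisms $\ol A\to N$ are the maps $f_q(x)=x^*q$, where $q\in N^n$ and $P^*q=0$.

\begin{lemma}\label{lem:matrix}
There is an identification
\[\Tor_1(A,\ol A)=\{M\in R^{n\times n}\mid\text{the columns of $M$ and $M^*$ lie in }PR^m\}\big/\{PXP^*\}.\]
A homomorphism of modules induced by a matrix $V$ sends $[M]$ to $[VMV^*]$. If $M=PY^*$, then $(f_q)_*[M]\in\Tor_1(A,N)$ is represented by $Y^*q$.
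\end{lemma}
\begin{proof}
Represent an element of $\ol A^m$ by the columns of an $n\times m$ matrix $Y$, and set $M=PY^*$. The image of this element under $P$ is represented by $YP^*=M^*$, so it vanishes exactly when the columns of $M^*$ lie in $PR^m$. The element is trivial in \eqref{eq:tor} exactly when $Y=PX^*+Y_0$ with $PY_0^*=0$, that is, when $M=PXP^*$. If $VP=P'V_1$, then the induced map sends $Y$ to $VYV_1^*$, and hence $M$ to $VMV^*$. Finally, applying $f_q$ to the columns of $Y$ gives $Y^*q$.
\end{proof}

In particular, the involution $[M]\mapsto[M^*]$ does not depend on the presentation.

\begin{definition}
A linking tensor $(A,\beta)$ is \emph{hermitian} if $\beta$ is fixed by this involution. It is \emph{nonsingular} if the map $\Hom(\ol A,N)\to\Tor_1(A,N)$, $f\mapsto f_*\beta$, is onto for every module $N$. The \emph{boundary} of a hermitian matrix $H$ is $\partial H=(R^n/HR^n,[H])$.
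\end{definition}

A hermitian tensor $[M]$ has the hermitian representative $zM+\ol zM^*$. By Lemma~\ref{lem:matrix}, $\partial H$ is hermitian and nonsingular. Up to isomorphism, it is unchanged by congruence and by adding an invertible block to $H$.

The connecting map identifies $\Tor_1(A,Q/R)$ with $TA$. Under this identification, $(f_q)_*[M]=[Mq]$ for $q\in Q^n$ with $P^*q\in R^m$. If $\beta$ is hermitian and each element of $TA$ is of the form $f_*\beta$, as happens when $\beta$ is nonsingular, we define
\[\lambda_\beta\colon TA\times TA\to Q/R,\qquad\lambda_\beta(a,f_*\beta)=\ol{f(a)}.\]
This is well defined: for $M$ hermitian and $a=[Mq']$, we have $\ol{f_q(a)}=q^*Mq'=f_{q'}([Mq])$. For the tensor $\partial\ol H$, taking $q=w_0/s$ gives $\lambda_\beta([v],[w])=v^T\ol{w_0}/\ol s$. Thus
\begin{equation}\label{eq:lambda}
\lambda_{\partial\ol H}=\lambda_H.
\end{equation}

A \emph{coprime pair} consists of two $n\times n$ matrices $(P,Y)$ such that $PY^*$ is hermitian and $(P\ \,Y)\colon R^{2n}\to R^n$ is onto. Its linking tensor is $(\coker P,[PY^*])$. The complex
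\begin{equation}\label{eq:complex}
R^n\xrightarrow{\ \mat{Y^*\\P^*}\ }R^{2m}\xrightarrow{\ (P\ \,-Y)\ }R^n,
\end{equation}
in which $m=n$ for the moment, consists of a split injection and a split surjection. It is therefore exact, by a count of ranks.

\begin{lemma}\label{lem:torsion}
Let $A=\coker P$, with $P$ square and $\det P\ne0$. Then $\beta\mapsto\lambda_\beta$ is a natural bijection from the tensors on $A$ that come from coprime pairs $(P,Y)$ to the nonsingular hermitian pairings on $A$.
\end{lemma}
\begin{proof}
The map $f_q\mapsto P^*q$ identifies $A^\wedge=\Hom(\ol A,Q/R)$ with $\coker P^*$. If $\beta=[M]$ and $M=ZP^*$, then the map $\hat\beta\colon A^\wedge\to A$, $f\mapsto f_*\beta$, is induced by $Z$. By Lemma~\ref{lem:matrix}, $\beta\mapsto\hat\beta$ is thus a bijection from $\Tor_1(A,\ol A)$ to $\Hom(A^\wedge,A)$. Moreover, $\beta$ is hermitian if and only if $P^{-1}(M-M^*)(P^*)^{-1}$ has entries in $R$, that is, if and only if the pairing $q^*Mq'$ on $A^\wedge$ is hermitian. Consequently, nonsingular hermitian pairings correspond to hermitian $\beta$ with $\hat\beta$ bijective, the adjoint of $\lambda_\beta$ being $\hat\beta^{-1}$.

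For a hermitian representative $M=PY^*$, we have $Z=Y$. Hence $\hat\beta$ is onto exactly when $(P,Y)$ is coprime. It is then injective by the exactness of \eqref{eq:complex}.
\end{proof}

We shall use two standard facts. First, if $E$ is invertible, then
\begin{equation}\label{eq:schur}
\begin{pmatrix}H&C\\C^*&E\end{pmatrix}\ \text{ is congruent to }\ (H-CE^{-1}C^*)\oplus E.
\end{equation}
Second, thanks to $z$, the matrices $(1)\oplus(-1)$ and $\mat{0&I\\I&D}$, for $D$ hermitian, are hyperbolic, meaning congruent to sums of copies of $\mat{0&1\\1&0}$.

\subsection{The Blanchfield tensor}\label{sub:Bl}
Let $X$ be a connected space with an epimorphism $\pi_1(X)\to\Z^\mu$, and set $A=H_1(X;\LS)$. Since $H_0(X;\LS)=0$, the chain complex of $X$ is equivalent to a projective complex $C$ in degrees at least $1$, and $C_2\to C_1$ presents $A$. Hence $H^1(X;N)=\Hom(\ol A,N)$ for each $\LS$-module $N$, and \eqref{eq:tor} gives a natural epimorphism
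\[\tau\colon H_2(X;N)\to\Tor_1(A,N).\]
Its kernel is the image of $H_2(X;\LS)\otimes N$. Let $u\in H^1(X;\ol A)$ correspond to the identity.

\begin{definition}
If $X$ is a $3$-manifold with $\LS$-acyclic boundary, so that Poincar\'e duality gives $\PD\colon H^1(X;N)\cong H_2(X;N)$, we set $\beta_X=\tau(\PD(u))$. The \emph{Blanchfield tensor} of $L$ is $\B(L)=(A_L,\beta_L)$, where $\beta_L=\beta_{X_L}$.
\end{definition}

By naturality, $f_*\beta_L=\tau(\PD(f))$. For $N=Q/\LS$, the map $\tau$ is the Bockstein homomorphism $H_2(X_L;Q/\LS)\to TA_L$. As Poincar\'e duality commutes with Bocksteins up to sign, the definition of $\lambda_{\beta_L}$ is the definition of $\Bl(L)$ up to a universal sign. We fix the universal sign in the definition of $\beta_X$ so that Theorem~\ref{thm:main}(1) holds as stated; the other choice would only replace $H$ by $-H$. With the conventions of~\cite{Con}, we then have $\Bl(L)=-\lambda_{\beta_L}$.

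\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We treat the three assertions in order. The proof of the following proposition is postponed to the appendix. Here $L_3$ is the quadratic $L$-group of free modules.

\begin{proposition}\label{prop:witt}
\leavevmode
\begin{enumerate}
\item Every invertible hermitian matrix over $\LS$ is stably congruent to a sign matrix.
\item The group $L_3(\LS)$ vanishes.
\item If $\mu\le3$ and $B$ is an invertible hermitian matrix over $\Lambda$, then there are sign matrices $D,D'$ such that $B\oplus D$ and $D'$ are congruent over $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that the C-complex is totally connected. Let $W$ be as in Subsection~\ref{sub:C}, and use $\LS$ coefficients. Since the closure of $\partial W\sm X_L$ and its boundary are acyclic, naturality of the cap product identifies $\beta_L$ with $\beta_{\partial W}$.

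We have $H_0(W,\partial W)=H_1(W,\partial W)=0$, so $H_3(W)\cong H^1(W,\partial W)=0$. Thus $C_*(W)$ is equivalent to the free module $V=H_2(W)$ placed in degree $2$. By duality, $C_*(W,\partial W)$ is equivalent to $V'=H_2(W,\partial W)$ in degree $2$. Let $(e_i)$ be the given basis of $V$ and let $(e_i')$ be the dual basis of $V'$. In these bases, the map $V\to V'$ is $\ol H$. Therefore $C_*(\partial W)$ is equivalent to the complex $\ol H\colon V\to V'$ in degrees $2$ and $1$, and $A_L=\coker\ol H$.

The duality map from $H^2(W,\partial W;N)=\Hom(\ol{V'},N)$ to $H_2(W;N)=V\otimes N$ is $g\mapsto\sum e_i\otimes g(e_i')$. For $N=\LS$ this is the definition of the dual basis, and the general case follows by naturality. The coboundary of $u$ is the projection $\ol{V'}\to\ol{A_L}$. Since duality is compatible with the exact sequences of the pair, the image of $\PD(u)$ in $V\otimes\ol{A_L}$ is $\sum e_i\otimes[e_i']$. In the notation of Lemma~\ref{lem:matrix}, this means that $P=\ol H$ and $Y=I$. Hence $\beta_L=[\ol H]$.
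\end{proof}

By \eqref{eq:lambda}, this recovers Conway's theorem. We turn to the converse, with $R$ as in Subsection~\ref{sub:tensor}.

\begin{lemma}\label{lem:lift}
Let $P$ and $P'$ have $n$ and $n'$ rows. Every isomorphism $\coker(P\oplus I_{n'})\to\coker(I_n\oplus P')$ is induced by an invertible matrix.
\end{lemma}
\begin{proof}
Identify both modules with $A$. Let $\pi\colon R^n\to A$ and $\pi'\colon R^{n'}\to A$ be the projections, and write $\pi=\pi'U$ and $\pi'=\pi U'$. Then $(\pi,0)\mat{I&U'\\0&I}=(\pi,\pi')=(0,\pi')\mat{I&0\\U&I}$.
\end{proof}

\begin{proposition}\label{prop:converse}
If $H$ and $H'$ are hermitian matrices over $R$ with $\partial H\cong\partial H'$, then $H\oplus E$ and $H'\oplus E'$ are congruent for some invertible hermitian $E$ and $E'$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:matrix} and~\ref{lem:lift}, after adding identity matrices and applying a congruence, we may assume that $H$ and $H'$ have the same image and that $H'=H+HSH$. Replacing $S$ by $zS+\ol zS^*$ makes it hermitian.

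We claim that $T=I+SH$ is invertible. Given $v$, write $Hv=H'w=HTw$. Then $v-Tw$ lies in $\ker H$, on which $T$ is the identity. Thus $T$ is onto, which proves the claim.

It follows that $E'=\mat{H&I\\I&-S}$ is invertible. In the form $H\oplus\mat{0&I\\I&-S}$, the vectors $(a,a,c)$ span a copy of $E'$, which therefore splits off. Its orthogonal complement consists of the vectors $(x,-SHx,-Hx)$, and the form on it is $H+HSH=H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Stable congruence preserves boundaries and signatures, so the conditions are necessary. Conversely, suppose that $\B(L)\cong\B(L')$. By the first assertion and Propositions~\ref{prop:converse} and~\ref{prop:witt}(1), there are sign matrices $D,D'$ and a congruence
\begin{equation}\label{eq:signs}
H\oplus D\cong H'\oplus D'.
\end{equation}
If $\sigma_L(\omega)=\sigma_{L'}(\omega)$, then $D$ and $D'$ have the same signature. Hence $D\oplus-D$ and $D'\oplus-D$ are both hyperbolic, and it suffices to add $-D$ to both sides.
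\end{proof}

For the last assertion, we pass from tensors to coprime pairs, then to matrices, and finally to links. Note that finitely generated projective modules over a localization of a polynomial ring over $\Z$ are stably free, since $K_0=\Z$ for such rings.

\begin{lemma}\label{lem:pair}
Every nonsingular hermitian linking tensor over $R=\LS$ comes from a coprime pair.
\end{lemma}
\begin{proof}
Choose an $n\times m$ presentation matrix $P$ and a hermitian representative $PY^*$. Appending zero columns to $P$ and the columns of $I$ to $Y$, we may assume that $(P\ \,Y)$ is onto. The homology $\Omega$ of \eqref{eq:complex} is then projective, and its formation commutes with base change. Define $\iota\colon\ker P\to\Omega$ by $v\mapsto[(v,0)]$.

Let $k$ be $Q$ or a residue field $R/\m$ at a maximal ideal. The analogous map $\ker P_k\to\Omega\otimes k$ has kernel $Y^*\ker P_k^*$, and $Y^*$ is injective on $\ker P^*_k$. The rank of this map is therefore
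\[\rho(k)=m-n-\rk P_k+\rk P_k^*.\]
Nonsingularity says that $\ker P_k$ is spanned by $Y^*\ker P^*_k$ and the image of $\ker P$. Hence $\iota\otimes k$ also has rank $\rho(k)$, and so $\rho(R/\m)\le\rho(Q)=m-n$. Since $\rho(R/\m)+\rho(R/\ol\m)=2(m-n)$, equality holds for all $\m$. Thus $\coker\iota$ is projective, and $\im\iota$ is a direct summand of $\Omega$.

Choose $\Pi\subset\ker P$ mapping isomorphically onto $\im\iota$. For each $k$, the space $\Pi\otimes k$ embeds in $k^m$ and meets $Y^*\ker P^*_k$ trivially. In particular, $R^m/\Pi$ is projective of rank $n$. After replacing $(P,Y)$ by $(P\oplus I,Y\oplus0)$, it is free. Let $\pi\colon R^m\to R^n$ be onto with kernel $\Pi$, and define $P'$ and $Y'$ by $P=P'\pi$ and $Y'^*=\pi Y^*$. Then $P'Y'^*=PY^*$. If $q\in k^n$ is killed by $P'^*$ and $Y'^*$, then $P^*q=0$ and $Y^*q\in\Pi\otimes k$, whence $q=0$. So $(P',Y')$ is coprime.
\end{proof}

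Next, we translate the description of $L_3(R)$ by formations~\cite[Section 9]{R4} into matrices. Because of $z$, quadratic refinements of forms exist and are unique. A nonsingular $(-1)$-quadratic formation thus amounts to a coprime pair: its lagrangians, in the standard skew-hermitian hyperbolic form on $R^{2n}$, are $R^n\oplus0$ and the image of $\mat{Y^*\\P^*}$. Stable isomorphism of formations is generated by adding $(I,0)$ and by the moves
\begin{equation}\label{eq:iso}
(P,Y)\mapsto\big(VPU,\ V(Y+PS)(U^*)^{-1}\big),\qquad U,V\text{ invertible},\ S=S^*.
\end{equation}
These operations preserve the linking tensor. The boundary of the form $H$ is the pair $(H,I)$, and a formation is zero in $L_3(R)$ if and only if it is stably isomorphic to a boundary. The move
\begin{equation}\label{eq:surgery}
(P,Y)\mapsto(P+YS,Y),\qquad S=S^*,
\end{equation}
changes the class in $L_3(R)$ by the boundary of $S$, and therefore preserves it.

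\begin{proposition}\label{prop:realize}
Every hermitian matrix $H$ over $\LS$ is stably congruent to a C-complex matrix.
\end{proposition}
\begin{proof}
Multiplication by $\nu=\prod(1-t_i)(1-t_i^{-1})$ is a congruence, so we may assume that $H$ has entries in $\Lambda$. By \eqref{eq:schur}, for vectors $x,y$ and a unit $a$, the matrices
\[H_1+a^{-1}xy^*+\ol a^{-1}yx^*\qquad\text{and}\qquad\begin{pmatrix}H_1&x&y\\x^*&0&-\ol a\\y^*&-a&0\end{pmatrix}\]
are stably congruent. Taking $a=1$, $x=cg_1e_p$ and $y=g_2^{-1}e_q$ trades a term $cg_1g_2$ of an entry, and its conjugate, for terms involving the shorter monomials $g_1$ and $g_2$. We may thus assume that $H$ is a symmetric integral matrix plus terms $z_i^{-1}xy^T+\ol{z_i}^{-1}yx^T$, with $x$ and $y$ integral. Remove each of these terms by taking $a=z_i$. The resulting matrix $H_2$ is integral, except for disjoint diagonal blocks $\mat{0&-\ol{z_i}\\-z_i&0}$.

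Start with a chain of $\mu$ discs, consecutive ones being joined by one clasp. For each block involving $z_i$, attach two interlaced bands to the $i$-th disc. For each remaining row, attach to the first disc a band that is interlaced with no other. The cores of the bands give a basis for the homology of the resulting C-complex. Divide its C-complex matrix by $\nu$. The entry for curves $x,y$ on different surfaces is $\lk(x,y)$, and for curves on $F_i$ it is
\[z_i\lk(x^-,y)+\ol{z_i}\lk(x^+,y)=\lk(x^+,y)\pm z_i\,(x\cdot y).\]
With suitably oriented cores, this matrix differs from $H_2$ by a symmetric integral matrix. Twisting and linking the bands removes the difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The conditions are necessary by the first assertion. Conversely, a nonsingular hermitian tensor comes from a coprime pair by Lemma~\ref{lem:pair}. By Proposition~\ref{prop:witt}(2), it is therefore of the form $\partial\ol H$. Adding a sign matrix to $H$ adjusts the signature at $\omega$, and Proposition~\ref{prop:realize} provides the link.
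\end{proof}

\section{Proof of Theorem~\ref{thm:integral}}\label{sec:integral}

In intermediate steps, we allow links in integral homology spheres. A subset of $X_L$ is \emph{null} if all its loops map to zero in $\Z^\mu$.

\subsection{The integral Blanchfield class}
A \emph{marking} of $L$ is a map $X_L\to BG$ that induces an epimorphism $\pi_1(X_L)\to G$ with kernel $[K_L,K_L]$. There is a homomorphism $\bigwedge^3K_L^{\rm ab}\to H_3(G)$, which sends $a\wedge b\wedge c$ to the class of the $3$-torus spanned by the commuting elements $a,b,c$.

\begin{definition}\label{def:class}
An isomorphism between the integral Blanchfield classes of $L$ and $L'$ consists of an identification $\partial X_L=\partial X_{L'}$ that preserves colors, meridians and longitudes, and of markings $X_L\to BG\leftarrow X_{L'}$ that agree on the boundary, such that
\[[X_L\cup-X_{L'}]\in\im\big({\textstyle\bigwedge^3}K_L^{\rm ab}\to H_3(G)\big).\]
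\end{definition}

Since meridians generate first homology, both markings induce the same map $G\to\Z^\mu$.

\begin{proposition}\label{prop:refines}
Such an isomorphism induces an isomorphism $\B(L)\cong\B(L')$.
\end{proposition}
\begin{proof}
The markings identify $A_L$ and $A_{L'}$ with $A=H_1(BG;\LS)$. As $\partial X_L$ is $\LS$-acyclic, $\xi\mapsto\tau(u\cap\xi)$ defines a homomorphism $H_3(BG,\partial X_L)\to\Tor_1(A,\ol A)$. It sends $[X_L]$ to $\beta_L$ and $[X_{L'}]$ to $\beta_{L'}$. On a $3$-torus spanned by elements of $K_L^{\rm ab}$ the coefficients are untwisted, so $H_2(T^3;\ol A)=H_2(T^3;\LS)\otimes\ol A$. The map $\tau$ kills the image of this group.
\end{proof}

\subsection{Null moves}\label{sub:null}
A \emph{homology handlebody} is a $3$-manifold $U$ with the integral homology of a handlebody. Its \emph{lagrangian} is the kernel of the epimorphism $H_1(\partial U)\to H_1(U)$. A \emph{null move} replaces a null homology handlebody $U\subset X_L$ by a homology handlebody $U'$ with the same boundary and the same lagrangian. By Mayer--Vietoris, the result is a link in a homology sphere, linking numbers of curves outside $U$ are unchanged, and $U'$ is null.

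By~\cite[Lemma 4.11]{AL}, $U'$ is obtained from $U$ by Borromean surgeries in its interior. Each of these replaces a genuine handlebody by a genuine handlebody with the same lagrangian.

\begin{lemma}\label{lem:avoid}
If $L\subset S^3$ and $\Gamma\subset X_L$ is a null disjoint union of wedges of circles, then $L$ has a C-complex disjoint from $\Gamma$.
\end{lemma}
\begin{proof}
Take a totally connected C-complex $F$ in general position with respect to $\Gamma$. The intersections of a circle of $\Gamma$ with the $F_i$ spell a word in letters $x_i^{\pm1}$, and all its exponent sums vanish. The complement of $F$ is connected. Hence we can push a finger from any point of the circle to a clasp between $F_i$ and $F_j$, and then across the clasp arc. This isotopy in $X_L$ inserts $[x_i,x_j]^{\pm1}$ at a chosen place in the word. We may therefore assume that every word is trivial in the free group. Each pair of adjacent inverse letters $x_i^{\pm1}x_i^{\mp1}$ is then removed by tubing $F_i$ along the arc between the two points.
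\end{proof}

\begin{lemma}\label{lem:mark}
Let $L_1$ be obtained from $L$ by a null move. For each marking of $L$, there is a marking of $L_1$ that agrees with it on the boundary and such that $[X_L\cup-X_{L_1}]$ lies in the image of $\bigwedge^3K_L^{\rm ab}$. Every element of this image is realized by a sequence of null moves.
\end{lemma}
\begin{proof}
The group $\pi_1(U)$ maps into $K_L^{\rm ab}$. After a homotopy, the restriction of the marking to $U$ thus factors through the torus $BH_1(U)$. Since the lagrangians agree, the map $\partial U\to BH_1(U)$ extends over $U'$. This defines a map $X_{L_1}\to BG$. It is a marking, because $H_1(X_L;\Lambda)$ and $H_1(X_{L_1};\Lambda)$ are both the quotient of $H_1(X_L\sm U;\Lambda)$ by the lifts of the lagrangian. The class $[X_L\cup-X_{L_1}]$ is the image of $[U\cup-U']\in H_3(BH_1(U))=\bigwedge^3H_1(U)$.

The two sides of the genus three Heegaard splitting $T^3=U\cup-U'$ have the same lagrangian. Embedding $U$ so that its cores represent $a,b,c\in K_L$ therefore realizes $\pm a\wedge b\wedge c$. These classes add under successive moves.
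\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(1)]
Suppose that $F$ and $F'$ exhibit a Seifert equivalence. Let $N$ be a regular neighborhood of $F$, and let $U$ be its exterior. Then $U$ is a null homology handlebody. By Alexander duality, its lagrangian consists of the classes $c\in H_1(\partial N)$ with $\lk(c,y)=0$ for all $y\in H_1(F)$. The group $H_1(\partial N)$ is generated by the push-offs $x^\varepsilon$ and by the classes that bound in $N$. For the former, $\lk(c,y)$ is given by the Seifert forms. For the latter, it is an intersection number in $N$. The homeomorphism therefore preserves the lagrangian, and $L'$ is obtained from $L$ by a single null move.

Conversely, a sequence of null moves can be replaced by a sequence of Borromean surgeries on null handlebodies. By general position of their spines, these can be assumed disjoint. Lemma~\ref{lem:avoid} gives a C-complex for $L$ that avoids them. After the surgeries, it is a C-complex for $L'$ with the same Seifert forms. The last claim follows from Lemma~\ref{lem:mark}.
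\end{proof}

\subsection{At most three colors}
Let $J\subset X_L$ be a framed link whose components lie in $[K_L,K_L]$. They lift to null-homologous knots $\tilde J_i$ in the $\Z^\mu$-cover. Hence $J$ has a hermitian \emph{linking matrix} $B$ over $\Lambda$, with $B_{ij}=\sum_g\lk(\tilde J_i,g\tilde J_j)g$. The kernel of $H_1(X_L\sm J;\Lambda)\to H_1(X_L;\Lambda)$ is free on the meridians $m_i$, and the framing curves are $\ell_i=\sum_jB_{ij}m_j$.

\begin{lemma}\label{lem:surgery}
If $[X_L\cup-X_{L'}]=0$ in Definition~\ref{def:class}, then $L'$ is obtained from $L$ by surgery on such a link $J$ with $B$ invertible over $\Lambda$.
\end{lemma}
\begin{proof}
Since $\Omega_3(BG)=H_3(G)$, there is a cobordism relative to the boundary from $X_L$ to $X_{L'}$ over $BG$. We may assume that it has only handles of index $1$, $2$ and $3$. As $\pi_1(X_L)\to G$ is onto, the core of each $1$-handle can be closed up in $X_L$ to a loop that is trivial in $G$. Surgery on this loop trades the $1$-handle for a $2$-handle, and the map to $BG$ extends. The $3$-handles are traded in the same way from the other end.

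The attaching link $J$ of the $2$-handles is now trivial in $G$, so it lies in $[K_L,K_L]$. Likewise, the dual link lies in $[K_{L'},K_{L'}]$. Its meridians are the $\ell_i$ and its framing curves are the $m_i$. So the $m_i$ are linear combinations of the $\ell_j$, and $B$ is invertible.
\end{proof}

\begin{lemma}\label{lem:tangle}
Suppose that $B$ is a sign matrix, and let $V\subset X_L$ be a null handlebody that meets $J$ in arcs. Let $J'$ be obtained by a homotopy of these arcs in $V$, relative to their ends, in which the signs of the crossing changes between any two distinct arcs add up to zero. Give $J'$ the same framings $\pm1$. Then the links obtained from $L$ by surgery on $J$ and on $J'$ differ by a null move.
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the exteriors in $V$ of the two families of arcs. They are homology handlebodies, as one sees from Alexander duality after embedding $V$ in $S^3$. For each arc $a$, choose an arc in $\partial V$ that closes it up to the boundary of a surface $S_a\subset V$. The lagrangian of $U$ is generated by the boundaries of the punctured surfaces $S_a\cap U$ and of the punctured meridian discs of $V$. These boundaries are determined by the algebraic numbers of punctures. By hypothesis, the numbers are the same for $U'$, except perhaps for the punctures of $S_a$ by $a$ itself. This discrepancy disappears when we identify the tubes around $a$ with a suitable twist.

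Thus $U$ and $U'$ have the same lagrangian. Replacing $U$ by $U'$ turns the exterior of $J$ into that of $J'$. It preserves meridians and linking numbers, and hence the framings.
\end{proof}

\begin{proposition}\label{prop:null}
If $B$ is a sign matrix, then surgery on $J$ is a composition of null moves.
\end{proposition}
\begin{proof}
Each $J_i$ is a product of commutators of elements of $K_L$. By thickening wedges of circles, we find disjoint null surfaces $\Sigma_i$ such that $J_i^0=\partial\Sigma_i$ is homotopic to $J_i$. With the same framings $\pm1$, the link $J^0$ also has linking matrix $B$. Surgery on $J^0_i$ is a null move on a neighborhood of $\Sigma_i$, in which $J_i^0$ is null-homologous. It remains to pass from $J^0$ to $J$ by means of Lemma~\ref{lem:tangle}.

By general position, $J$ is obtained from $J^0$ by creating clasps along disjoint arcs with ends on $J^0$, which we call chords. A chord has a sign, and it has a label $(i,j,g)$ if it lifts to an arc from $\tilde J_i$ to $g\tilde J_j$. Reversing the chord changes the label to $(j,i,g^{-1})$. If the label is not $(i,i,1)$, then the clasp changes $\lk(\tilde J_i,g\tilde J_j)$ by its sign. Since the linking matrices of $J^0$ and $J$ agree, such chords can be grouped into pairs with equal labels and opposite signs. We create the clasps one chord or one pair at a time.

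For a chord with label $(i,i,1)$, let $V$ be a neighborhood of the union of the chord and a segment of the $i$-th component joining its ends. This is a null solid torus that meets the link in one arc, so Lemma~\ref{lem:tangle} applies.

For a pair $\alpha,\alpha'$, suppose first that there are disjoint segments of the link joining the two initial points and the two terminal points. Together with the chords they form a loop, which is null because the labels agree. Lemma~\ref{lem:tangle} applies to its neighborhood.

Otherwise, all four ends lie on one component, and initial and terminal points alternate. Consider the union of $\alpha$, $\alpha'$ and the segment, free of other ends, from the initial point of $\alpha$ to the terminal point of $\alpha'$. Its neighborhood is a ball that meets the link in three arcs. In this ball, replace $\alpha$ by a chord of the same sign between the same two arcs, whose initial point lies on the other side of the terminal point of $\alpha'$. The label is unchanged, and Lemma~\ref{lem:tangle} relates the two resulting links. We are now in the previous case.
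\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(2)]
By Lemma~\ref{lem:mark}, after null moves on $L$, we may assume that $[X_L\cup-X_{L'}]=0$. Let $J$ and $B$ be given by Lemma~\ref{lem:surgery}. Adding small $\pm1$-framed unknots to $J$ adds a sign matrix to $B$. Handle slides, together with changes of lifts and orientations, realize the congruences by elementary matrices and by diagonal matrices with entries in $\pm\Z^\mu$. These generate the stable general linear group of $\Lambda$, since $\operatorname{Wh}(\Z^\mu)=0$~\cite{BHS}. By Proposition~\ref{prop:witt}(3), we may thus assume that $B$ is a sign matrix. Proposition~\ref{prop:null} and Theorem~\ref{thm:integral}(1) complete the proof.
\end{proof}

\subsection{Four or more colors}
We use the symmetric $L$-groups and the gluing of algebraic Poincar\'e pairs~\cite{R2,R3}. Recall that $L^4(\Z)=\Z$, that the symmetric signature is a homomorphism $\sigma^*\colon\Omega_4(T^\mu)\to L^4(\Lambda)$, and that the kernel of $L_4(\Lambda)\to L^4(\Lambda)$ is annihilated by $8$. By~\cite{Sh,R1},
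\begin{equation}\label{eq:shaneson}
L_4(\Lambda)\cong\bigoplus_jL_{4-j}(\Z)^{\binom{\mu}{j}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(3)]
For $\mu\ge4$, the group \eqref{eq:shaneson} has rank at least two. So there is an invertible hermitian matrix $B$ over $\Lambda$ whose class in $L^4(\Lambda)$ does not come from $L^4(\Z)$. After adding $(1)\oplus(-1)$ and changing the basis, we may assume that $B(1,\dots,1)$ is a sign matrix. Let $k$ be its size.

Let $L$ be the $\mu$-component unlink, and take an unlink with framings $B(1,\dots,1)$ in a ball in $X_L$. The difference $B-B(1,\dots,1)$ is a sum of terms $\pm((g-1)e_ie_j^T+(g^{-1}-1)e_je_i^T)$. For each term, create two cancelling clasps between the $i$-th and $j$-th components, and drag one of them across $L$ until its chord has label $(i,j,g)$. The resulting link $J$ has linking matrix $B$, its components are null-homotopic in $X_L$, and it is still an unlink in $S^3$. Surgery on $J$ thus produces a link $L'\subset S^3$. The canonical marking of $L$ extends over the trace of the surgery. It restricts to a marking of $L'$, because the $\ell_i$ and the $m_i$ span the same submodule. So $L$ and $L'$ have isomorphic integral Blanchfield classes.

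Assume that $L$ and $L'$ are Seifert equivalent. They then differ by a single null move, which replaces $U$ by $U'$. The $0$-surgery on $L$ bounds $N=\natural^\mu S^1\times D^3$. The $0$-surgery $Y'$ on $L'$ bounds two $4$-manifolds. The first, $Z_1$, is $N$ with $2$-handles attached along $J$, so that $Z_1\simeq N\vee\bigvee^kS^2$. The second is $Z_2=N\cup_UW$, where $W$ is any $4$-manifold with boundary $\Sigma=U'\cup-U$. The closed manifold $Z=Z_1\cup-Z_2$ maps to $T^\mu$, by a map that is constant on $W$. Let $Z^\circ$ and $Z_2^\circ\simeq N\cup_U\Sigma$ be obtained by removing all of $W$ except a collar. We compute $\sigma^*(Z)$ in two ways.

First, let $a,b,c\in H^1(Z)$ come from $T^\mu$. Since $H_1(U)\cong H_1(\Sigma)$, the restriction $H^2(Z_2^\circ)\to H^2(\Sigma)$ is injective, so $ab$ vanishes on $Z_2^\circ$. It also vanishes on $Z_1$. As $H^1(Z_1)\to H^1(Y')$ is onto, $ab$ vanishes on $Z^\circ$. Since $c$ vanishes on $W$, we get $abc=0$. Thus $[Z]$ maps to zero in $H_4(T^\mu)$. Because $\Omega_4(T^\mu)=\Z\oplus H_4(T^\mu)$, the class $\sigma^*(Z)$ comes from $L^4(\Z)$.

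Second, let $E$ be the complex consisting of $H_0(\Sigma)$ and $H_1(\Sigma)$ in degrees $0$ and $1$, with zero differential. Choose a chain map $C_*(\Sigma)\to E$ that induces the identity in these degrees. The symmetric structure of $\Sigma$ maps to zero for degree reasons, and Poincar\'e duality for $\Sigma$ shows that we obtain a $4$-dimensional Poincar\'e pair over $\Z$. Glue $\Lambda\otimes E$ to $C_*(Z^\circ;\Lambda)$ to form a Poincar\'e complex $C$. Its class differs from $\sigma^*(Z)$ by that of $\Lambda\otimes(C_*(W)\cup-E)$, up to sign, and this class comes from $L^4(\Z)$.

Since $C_*(U)\to E$ is an equivalence, the half $C_*(Z_2^\circ;\Lambda)\cup(\Lambda\otimes E)$ of $C$ is equivalent to $C_*(N;\Lambda)$, and hence to a free complex in degrees $0$ and $1$. By excision and duality, the cone of $C_*(Z_1;\Lambda)\to C$ is equivalent to a free complex in degrees $3$ and $4$. The $k$ spheres of $Z_1$ have the nonsingular intersection form $B$, which therefore splits off $C$ as an orthogonal summand. The other summand is equivalent to a free Poincar\'e complex $C'$ with $C'_2=0$. The projection of $C'$ onto its part in degrees $0$ and $1$ is a null-cobordism. Hence $[C]=[B]$, and so $[B]$ comes from $L^4(\Z)$. This is a contradiction.
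\end{proof}

\section{Applications}\label{sec:app}

We now return to the classical pairing and prove the two corollaries.

\subsection{Torsion Alexander modules}
\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
If $A_L$ is torsion, then $\det H\neq0$. By Lemma~\ref{lem:torsion}, $\Bl(L)$ is then nonsingular and hermitian, and isometries of the pairings are isomorphisms of the tensors. The first claim thus follows from Theorem~\ref{thm:main}(2). By the same lemma, a nonsingular hermitian pairing on a torsion module with a square presentation comes from a coprime pair. The proof of Theorem~\ref{thm:main}(3) realizes it by a link.
\end{proof}

\subsection{The multivariable signature}
\begin{proof}[Proof of Corollary~\ref{cor:signature}]
The first assertion follows from \eqref{eq:signs} and Theorem~\ref{thm:main}(3).

For the second, let $R_\omega$ be the localization of $\LS$ at the kernel of evaluation at $\omega$. This ring is stable under the involution. Let $\mathcal Z$ be the set of $\omega$ for which $A_L/TA_L$ or $A_{L'}/TA_{L'}$ does not become free over $R_\omega$. A finitely generated torsion-free module over a regular domain is locally free outside a closed subset of codimension at least two. Hence $\mathcal Z$ is the intersection of $\mathbb{T}^\mu_*$ with a complex variety of dimension at most $\mu-2$. As the torus is totally real, $\mathcal Z$ has real codimension at least two, and its complement is connected. It is empty in the two cases mentioned.

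Let $\omega\notin\mathcal Z$. Over $R_\omega$, choose a basis in which the projection onto the free quotient of the Alexander module is given by the last coordinates. The last rows of $H$ then vanish, so $H$ is congruent to $H_0\oplus0$ with $\det H_0\ne0$. Likewise, $H'$ is congruent to $H_0'\oplus0$. The pairings $\lambda_{H_0}$ and $\lambda_{H_0'}$ are the localizations of $-\Bl(L)$ and $-\Bl(L')$. By Lemma~\ref{lem:torsion} and Proposition~\ref{prop:converse}, there is a congruence $H_0\oplus E\cong H_0'\oplus E'$ over $R_\omega$ with $E$ and $E'$ invertible. All these congruences can be evaluated near $\omega$, where $E$ and $E'$ have constant signature. Thus $\sigma_L-\sigma_{L'}$ is locally constant outside $\mathcal Z$.

For the third assertion, let $v\in\LS^2$ have entries without a common factor. By Proposition~\ref{prop:realize}, there are links $L$ and $L'$ realizing
\begin{equation}\label{eq:example}
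H=vv^*\qquad\text{and}\qquad H'=(-vv^*)\oplus I_2.
\end{equation}
Their Alexander modules are isomorphic. The torsion elements are the classes $[c\ol v]$ with $c\in\LS$, and $\lambda_H([c\ol v],[d\ol v])=c\ol d=0$ in $Q/\LS$. So both Blanchfield pairings vanish identically. For $v=(1+t_1,1+t_2)^T$, both signatures equal $1$, except on $\{\omega_1=\omega_2=-1\}$, where they are $0$ and $2$.
\end{proof}

\begin{remark}\label{rem:example}
Take $\mu=1$ and $v=(3,1+t)^T$ in \eqref{eq:example}. The two links then have the same Alexander module, Blanchfield pairing and signature function. Setting $t=-1$ gives matrices over $\Z[\frac12]$ whose linking forms on $\Z/9$ are $\frac19$ and $-\frac19$. These are not isometric, so $H$ and $H'$ are not stably congruent. Thus $\B(L)$ cannot be replaced by $A_L$ and $\Bl(L)$ in Theorem~\ref{thm:main}(2).
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:witt}}

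For $R$ as in Subsection~\ref{sub:tensor}, let $W(R)$ be the group of stable congruence classes of invertible hermitian matrices over $R$. It coincides with $L_4(R)$. By \eqref{eq:schur}, for $D$ hermitian and $a\in R$,
\begin{equation}\label{eq:linear}
E\quad\text{is stably congruent to}\quad\begin{pmatrix}E-a\ol aD&aI&0\\\ol aI&0&I\\0&I&D\end{pmatrix}.
\end{equation}
We use this version of Higman's trick to lower degrees. Note that $\LS$ is obtained from $\Z[z_1,\dots,z_\mu]$ by inverting the elements $z_i\ol{z_i}$.

\begin{lemma}\label{lem:onto}
Let $k=\Z$, or $k=\Z[s^{\pm1}]$ with $\ol s=s^{-1}$. Then $W(k[z_1])\to W(k\otimes\LS)$ is onto.
\end{lemma}
\begin{proof}
We first undo the localizations one at a time. Let $R$ be one of the intermediate rings, let $z=z_i$, and let $E$ be invertible over $R[1/z\ol z]$. After multiplying $E$ by a power of $z\ol z$, we may assume that it has entries in $R$. The lattice $V=R^n$ has dual $V^\#=E^{-1}R^n$ for the form $x^*Ey$. Set $V_1=V[1/z]\cap V^\#[1/\ol z]$. Then
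\[V_1[1/z]=V[1/z]\qquad\text{and}\qquad V_1[1/\ol z]=V^\#[1/\ol z].\]
Since $z+\ol z=1$, the module $V_1$ is finitely generated and projective. Duality exchanges the two localizations, so $V_1^\#=V_1$. After adding hyperbolic planes, $V_1$ is free. Hence $E$ comes from $W(R)$.

Now let $E$ be invertible over $R=k[z_1,\dots,z_\mu]$. We follow Karoubi's proof of homotopy invariance~\cite{Kar}. Substituting $(1-x)z_1+xz_i$ for $z_i$, with $\ol x=x$, gives an invertible hermitian matrix $E(x)$ over $R[x]$. Here $E(1)=E$, and $E(0)$ is defined over $k[z_1]$. By \eqref{eq:linear} with $a=x$, we may assume that $E(x)=E_0(I+xN)$. Then $N$ is nilpotent and $N^*E_0=E_0N$. There is a power series $g=1+\sum_{j\geq 1} g_jy^j$ over $\Z[z_1]$ with $g\ol g=1+y$, where $\ol y=y$. Indeed, the equations take the recursive form $g_j+\ol{g_j}=c_j$ with $c_j=\ol{c_j}$, and they are solved by $g_j=z_1c_j$. Now $E(x)=g(xN)^*E_0\,g(xN)$, so $E(1)$ and $E(0)$ have the same class.
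\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witt}(1)]
By Lemma~\ref{lem:onto}, it suffices to treat an invertible hermitian $E$ over $\Z[z]$, where $z=z_1$. If $E$ has degree $d\ge2$, then its leading coefficient satisfies $E_d^T=(-1)^dE_d$. For $d$ even, set $D=\pm(z\ol z)^{(d-2)/2}E_d$. For $d$ odd, write $E_d=U-U^T$ and set $D=\pm(z\ol z)^{(d-3)/2}(zU+\ol zU^T)$. With the correct sign, \eqref{eq:linear} with $a=z$ lowers the degree.

We may thus assume that $E=E_0+zE_1$. Then $E_0$ is unimodular, $E_1$ is skew-symmetric and $N=E_0^{-1}E_1$ is nilpotent. If $N\ne0$, choose a primitive integral vector $v\in\ker N$ of the form $Nw$ with $w$ rational. Then $Ev=E_0v$ is integral and primitive, and $v^*Ev=v^TE_1w=0$. The induced form on $v^\perp/v$ has the same Witt class, has smaller size, and again has degree at most one. By induction, we may assume that $E$ is an integral symmetric matrix. Then $E\oplus(1)\oplus(-1)$ is odd, indefinite and unimodular, and hence congruent to a sign matrix.
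\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witt}(2)]
When projective $R$-modules are stably free, there is a natural splitting $L_4(R[s^{\pm1}])\cong L_4(R)\oplus L_3(R)$~\cite{R1}. By Lemma~\ref{lem:onto}, the map $L_3(\Z[z_1])\to L_3(\LS)$ is therefore onto. It factors through the one-variable ring $\LS$, so we may assume that $\mu=1$.

Set $x=1-t$. Then $\LS$ is a dense subring of $\mathcal D=\Z((x))$, and the involution extends, with $\ol x=-x/(1-x)$. The ring $\mathcal D$ is Euclidean, the norm of a series being the absolute value of its lowest coefficient. If $a\ol b$ is fixed by the involution, then $a/b$ has even valuation. In that case, long division of $a$ by $b$ can be carried out with multipliers $c(x\ol x)^j$, where $c,j\in\Z$. It thus produces a quotient that is fixed by the involution.

Let $(P,Y)$ be a coprime pair over $\LS$. Over $\mathcal D$, we allow the moves \eqref{eq:surgery}, and the moves \eqref{eq:iso} with $V=I$ and $U$ a product of elementary matrices. Among all the first rows $(p_1,\dots,p_n;y_1,\dots,y_n)$ that can be reached, choose one with a nonzero entry of least norm. The moves include exchanges of coordinates up to sign, so we may assume that this entry is $p_1$. By minimality, the following divisions leave no remainder. We clear $p_2,\dots,p_n$ using $U$, and then $y_2,\dots,y_n$ using off-diagonal entries of $S$. Now $p_1\ol{y_1}$ is fixed by the involution, so a diagonal entry of $S$ clears $y_1$. Hence $p_1$ is a unit. Since $PY^*$ is hermitian, the first column of $Y$ vanishes. By induction on $n$, finitely many moves make $P$ invertible over $\mathcal D$.

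Approximate the parameters of these moves by parameters over $\LS$, keeping $S$ hermitian by means of $S\mapsto z_1S+\ol{z_1}S^*$. The units of $\mathcal D$ form an open set. So, without changing the class in $L_3(\LS)$, we may assume that $\det P$ is a unit times a polynomial $\Delta(t)$ with $\Delta(1)=1$.

As $\LS/(\Delta)=\Lambda/(\Delta)$, the module $\coker P$ is finitely generated over $\Lambda$, and $1-t$ acts invertibly on it. By Lemma~\ref{lem:torsion}, it carries a nonsingular hermitian pairing, which may be viewed as $Q/\Lambda$-valued. Every such pairing is the Blanchfield pairing of a knot~\cite{Lev,T2}. By Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:torsion}, the tensor of $(P,Y)$ is therefore some $\partial H$. By Lemma~\ref{lem:lift}, after a stable isomorphism, we may assume that $P$ and $H$ have the same image and that $PY^*=H+HSH$. Both $P$ and $H$ are injective, so $H=PU$ with $U$ invertible, and we may assume that $P=H$. Then $S$ is hermitian and $Y=I+HS$. Thus $(P,Y)$ is isomorphic to the boundary $(H,I)$.
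\end{proof}

The last assertion is closely related to the splitting theorem of~\cite{MR}. We give a direct argument.

\begin{proof}[Proof of Proposition~\ref{prop:witt}(3)]
We work up to congruence over $\Lambda$ and addition of sign matrices. Integral unimodular forms are then trivial. We first reduce to the case of even forms.

Choose an integral vector $v$ that is characteristic for $B(1,\dots,1)$. The signature of $B(\omega)$ is constant on $(S^1)^\mu$, and we may assume that it is $1$. For $\eta\in\{\pm1\}^\mu$, the vector $v$ is characteristic for the unimodular form $B(\eta)$. By van der Blij's lemma, $v^TB(\eta)v\equiv1\pmod 8$. Hence $v^TBv=1+y+\ol y$ for some $y\in\Lambda$, and $4$ divides every $y(\eta)$. Let $\m=(2,t_1-1,\dots,t_\mu-1)$. Expanding $y$ to first order in the $t_i-1$ shows that $y\in\m^2$. Write $y=-\sum a_jb_j$ with $a_j,b_j\in\m$, and add hyperbolic planes with bases $e_j,f_j$. The vector $v+\sum(\ol{a_j}e_j+b_jf_j)$ has square $1$ and is characteristic modulo $\m$. On its orthogonal complement, all squares lie in $\m$, and are therefore of the form $p+\ol p$. After stabilization, this complement is free and underlies a nonsingular quadratic form.

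It remains to treat generators of $L_4(\Lambda)$. For $\mu\le3$, by \eqref{eq:shaneson}, these are $E_8$ and the images of one class $\kappa\in L_4(\Z[\Z^2])$ under the coordinate inclusions. The class $\kappa$ is the surgery obstruction of the product of $T^2$ with the normal map $T^2\to S^2$ of Arf invariant one~\cite{Sh}. Surgery below the middle dimension gives a $2$-connected map $M\to T^2\times S^2$. Its kernel form represents $\kappa$, and is the equivariant intersection form of $M$ modulo its radical. By a theorem of Kreck~\cite{Kr}, closed $4$-manifolds with fundamental group $\pi$ and the same fundamental class in $H_4(\pi)$ become diffeomorphic after connected sum with copies of $\pm\mathbb{CP}^2$. This applies to $M$ and $T^2\times S^2$, since $H_4(\Z^2)=0$. The equivariant intersection form of $T^2\times S^2$ vanishes. Comparing forms modulo their radicals shows that the kernel form is trivial up to sign matrices.
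\end{proof}

\end{document}
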